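\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\diamond$}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{A short proof of the characterization of Blanchfield forms of null-homologous knots in rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Moussard's characterization of the Alexander modules and Blanchfield forms of null-homologous knots in rational homology spheres. We write the values of a given form as proper fractions, set $t=1$, and realize the result as a Seifert form by surgery on a trivial link. A single $2$-chain then shows that the knot has the required Blanchfield form. We also recover the list of the Alexander modules, and the number of forms that each of them carries.

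\ \\
MSC : 57K10 57K31 11E39

\ \\
Keywords : Rational homology sphere; Alexander module; Blanchfield form; Seifert form; Surgery.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Short introduction}

Extending work of Levine \cite{Lev1} on knots in $S^3$, Moussard \cite{M1} determined which hermitian forms occur as Blanchfield forms of null-homologous knots in rational homology spheres. To realize a form, she splits it into elementary orthogonal summands and presents each of them by a hermitian matrix, using the Euclidean algorithm for the cyclic ones. She then realizes these matrices as equivariant linking matrices of surgery links, and takes a connected sum.

The proof given here treats all forms at once. It needs no decomposition of the form and no presentation matrix of the module. It rests on one identity, Equation (\ref{eqkey}) below, which determines the form and which holds both in algebra and in topology for immediate reasons.

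The closest earlier work concerns Seifert matrices. Trotter \cite{Tro} recovered a nonsingular Seifert matrix from its Blanchfield form $\phi$ by means of a trace function $\chi$, and Moussard \cite[Section 3]{M2} did the same in rational homology spheres. A lemma in that section shows that our form $\theta$ equals $\chi((t-1)\phi)$, so $\theta$ is Trotter's form, up to conventions. Rational Seifert matrices were realized by Cha \cite{Cha}, and in \cite{M2}. Another proof of the characterization can be assembled from these works. It goes through the presentation matrix $tV-V^t$, the expression of the Blanchfield form by its inverse \cite{Kea,Lev2,FP}, the determination of a $\Q$-basis of its cokernel, and the computation of $\chi$ in this basis. Equation (\ref{eqkey}) replaces these four steps. We also shorten the realization of Seifert forms, by diagonalizing a symmetric form.

\subsection{Statement of the results}

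Manifolds and knots are oriented. Chains and homology have rational coefficients unless others are indicated. Set $\Lambda=\Q[t,t^{-1}]$ and $\bar f(t)=f(t^{-1})$, and call $f$ \emph{symmetric} if $\bar f=f$.

A \emph{$\Q$-sphere} is a closed 3-manifold $M$ with $H_*(M)\cong H_*(S^3)$. Let $K\subset M$ be a knot that is \emph{null-homologous}, meaning trivial in $H_1(M;\Z)$, and let $X$ be its exterior. The linking number with $K$ defines an infinite cyclic covering $\tilde X\to X$, and a positive meridian defines a deck transformation $\tau$. The \emph{Alexander module} is $\A(K)=H_1(\tilde X)$, where $t$ acts by $\tau$. It is a torsion $\Lambda$-module (see Section \ref{secproof}).

Let $J_1$ and $J_2$ be 1-cycles of $\tilde X$ with disjoint projections in $X$. Choose $P\in\Lambda\setminus\{0\}$ and a 2-chain $C$ with $\partial C=P(\tau)J_1$. The \emph{equivariant linking number}
$$lk_e(J_1,J_2)=\frac1{P(t)}\sum_{k\in\Z}\langle C,\tau^kJ_2\rangle\,t^k\ \in\Q(t),$$
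where $\langle\,,\rangle$ counts intersections with signs, does not depend on these choices. It is $\Lambda$-linear in $J_1$ and conjugate-linear in $J_2$. Its reduction modulo $\Lambda$ is the \emph{Blanchfield form} $\phi_K$ on $\A(K)$.

\begin{definition}
A \emph{Blanchfield module} is a $\Lambda$-module $\A$ with a map $\phi:\A\times\A\to\Q(t)/\Lambda$ such that:
\begin{enumerate}
\item $\A$ is finitely generated and torsion;
\item $1-t$ acts bijectively on $\A$;
\item $\phi$ is $\Lambda$-linear in the first variable, hermitian ($\phi(y,x)=\overline{\phi(x,y)}$), and nondegenerate ($\phi(\cdot,y)=0$ implies $y=0$).
\end{enumerate}
\end{definition}

Here is the main theorem. The equivalence is due to Moussard \cite{M1}, and the last sentence is a by-product of our construction.

\begin{theorem}\label{thmain}
A pair $(\A,\phi)$ is isomorphic to $(\A(K),\phi_K)$ for some null-homologous knot $K$ in a $\Q$-sphere $M$ if and only if it is a Blanchfield module. In this case $\dim_\Q\A$ is an even number $2g$, and one can arrange that $K$ bounds a surface of genus $g$ and that $M$ is a connected sum of at most $2g$ lens spaces.
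\end{theorem}

We also reprove the three other theorems of \cite{M1}. None of them is used for Theorem \ref{thmain}. In their statements, given nonzero $\delta_1,\dots,\delta_p\in\Lambda$ with $\delta_{i+1}\mid\delta_i$, we write $m_i$ for the exponent of $1+t$ in $\delta_i$.

\begin{theorem}\label{thmodules}
The module $\bigoplus_{i=1}^p\Lambda/(\delta_i)$ occurs as $\A(K)$ for a null-homologous knot in a $\Q$-sphere exactly when:
\begin{itemize}
\item for each $i$, $\delta_i(1)\neq0$ and $\bar\delta_i=t^{k_i}\delta_i$ for some $k_i\in\Z$;
\item each odd integer appears an even number of times among $m_1,\dots,m_p$.
\end{itemize}
\end{theorem}

For $q\in\Lambda$ with $q(1)\ne0$, we have the following Blanchfield modules.
\begin{itemize}
\item The \emph{cyclic block} $\Cy(q,P)$, for $q$ and $P$ symmetric and coprime, is $\frac{\Lambda}{(q)}\gamma$ with $\phi(\gamma,\gamma)=P/q$.
\item The \emph{hyperbolic block} $\Hy(q)$ is $\frac{\Lambda}{(q)}\gamma_1\oplus\frac{\Lambda}{(\bar q)}\gamma_2$ with $\phi(\gamma_1,\gamma_2)=1/q$ and $\phi(\gamma_i,\gamma_i)=0$.
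\end{itemize}
Set $s=t+2+t^{-1}=t^{-1}(1+t)^2$.

\begin{theorem}\label{thdec}
Every Blanchfield module is an orthogonal sum of blocks of the following types:
\begin{itemize}
\item $\Cy(\pi^n,P)$, where $\pi$ is a symmetric prime or $\pi=s$;
\item $\Hy(\pi^n)$, where $\pi$ is a prime with $(\bar\pi)\neq(\pi)$, or $\pi=1+t$ and $n$ is odd.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thcount}
Let $\A$ satisfy the conditions of Theorem \ref{thmodules}. If no symmetric prime divides $\prod_i\delta_i$ and every nonzero $m_i$ is odd, then all nondegenerate hermitian forms on $\A$ are isomorphic. In all other cases, these forms fall into infinitely many isomorphism classes.
\end{theorem}

\subsection{Plan of the article}

Section \ref{secreal} contains the whole proof of Theorem \ref{thmain}. Theorems \ref{thmodules}, \ref{thdec} and \ref{thcount} are proved in Section \ref{secclass}.

Besides standard algebra and topology, we quote two results. The first is Blanchfield's duality theorem \cite{Bla}, that $\phi_K$ is hermitian and nondegenerate. As in \cite{M1}, it gives the necessity of Condition 3. The second is that the Dedekind zeta function of a number field has a simple pole at $1$ \cite[Chapter VIII]{Lang}. It serves only for Theorem \ref{thcount}, in place of the Chebotarev density theorem used in \cite{M1}.

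\section{Realization of Blanchfield forms}\label{secreal}

\subsection{The Seifert form of a Blanchfield module}

Fix a Blanchfield module $(\A,\phi)$. It has finite dimension over $\Q$. We write $T$ for the action of $t$ on $\A$. Since $\A$ is torsion,
\begin{equation}\label{eqzero}
\text{every $\Lambda$-linear map $\A\to\Q(t)$ is zero.}
\end{equation}

Call $f\in\Q(t)$ \emph{proper} if it has no pole at $0$ and vanishes at $\infty$. Each class of $\Q(t)/\Lambda$ has exactly one proper representative. Indeed, write it as $P/\delta$ with $P\in\Lambda$, $\delta\in\Q[t]$ and $\delta(0)\neq0$. As $\Lambda/(\delta)=\Q[t]/(\delta)$, we can take $P\in\Q[t]$ with $\deg P<\deg\delta$. Uniqueness holds because the only proper element of $\Lambda$ is $0$.

Let $\Phi(x,y)$ be the proper representative of $\phi(x,y)$. By uniqueness, $\Phi$ is $\Q$-bilinear. Its denominators divide the annihilator of $\A$, which does not vanish at $1$ by Condition 2. We can therefore set
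$$\theta(x,y)=\Phi(x,y)\big|_{t=1}\ \in\Q.$$

\begin{lemma}\label{lemalg}
For all $x,y\in\A$,
\begin{align}
t\,\Phi(x,y)-\Phi(Tx,y)&=\theta(x-Tx,y),\label{eqkey}\\
\theta(x,y)&=\theta(y,Tx).\label{eqsym}
\end{align}
The form $\theta$ and its antisymmetrization $\theta(x,y)-\theta(y,x)$ are nondegenerate. In particular, $\dim_\Q\A$ is even.
\end{lemma}
\begin{proof}
The left side of (\ref{eqkey}) lies in $\Lambda$ and has no pole at $0$ or $\infty$. So it is constant, equal to its value at $1$.

If $f$ is proper, so is $t^{-1}\bar f$. Hence $t^{-1}\overline{\Phi(y,Tx)}$, which represents $\phi(x,y)$, equals $\Phi(x,y)$. Setting $t=1$ gives (\ref{eqsym}).

If $\theta(\cdot,y)=0$, then $\Phi(\cdot,y)$ is $\Lambda$-linear by (\ref{eqkey}), hence zero by (\ref{eqzero}), and so $y=0$. Finally, $\theta(x,y)-\theta(y,x)=\theta(y,(T-1)x)$, and $T-1$ is invertible.
\end{proof}

\subsection{Realization of Seifert forms}

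A \emph{Seifert surface} is a compact connected embedded surface $F$ with one boundary component. Its \emph{Seifert form} is the form $lk(x,y^+)$ on $H_1(F)$, where $y^+$ is the push-off of $y$ to the positive side of $F$.

\begin{lemma}\label{lemsurg}
Set $2g=\dim_\Q\A$. There are a connected sum $M$ of at most $2g$ lens spaces, a Seifert surface $F\subset M$ of genus $g$, and a $\Q$-linear identification $H_1(F)=\A$ under which the Seifert form is $\theta$.
\end{lemma}
Modifying a Seifert form by surgery away from the surface is a known device \cite{Cha,Gad}, and the linking formula below is a case of a standard one (compare \cite[Theorem 3.1]{CK}).
\begin{proof}
Take any Seifert surface $F\subset S^3$ of genus $g$, with Seifert form $\theta_0$. The antisymmetrization of $\theta_0$ is, up to sign, the intersection form of $F$. Symplectic $\Q$-vector spaces of equal dimension are isomorphic, so we can identify $H_1(F)$ with $\A$ in such a way that $\theta-\theta_0$ is symmetric. Diagonalize it:
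$$\theta(x,y)-\theta_0(x,y)=\sum_{i=1}^n r_i\,u_i(x)u_i(y),\qquad n\leq 2g,\quad r_i\in\Q^\star,$$
where the linear forms $u_i$ are scaled to be integral on $H_1(F;\Z)$.

The surface $F$ is a thickening of a graph $G$. By Alexander duality, there is a link $U=U_1\cup\dots\cup U_n$ in $S^3\setminus G$ with $lk(\cdot,U_i)=u_i$. In a diagram of $G\cup U$, change crossings between strands of $U$ to make $U$ a trivial link. This does not affect the $u_i$. Shrink $F$ towards $G$ so that it misses $U$. Let $M$ be the result of surgery on $U$ with coefficients $-1/r_i$. It is a connected sum of at most $n$ lens spaces, and it contains $F$.

Let $\mu_i$ and $\lambda_i$ be the meridian and the preferred parallel of $U_i$. Let $a,b$ be disjoint knots in the exterior of $U$, and let $\mu$ be the meridian of $b$. In $H_1(S^3\setminus(U\cup b))$, we have
$$a=lk(a,b)\,\mu+\sum_i lk(a,U_i)\,\mu_i,\qquad\lambda_i=lk(b,U_i)\,\mu.$$
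The surgery adds the relations $\mu_i=r_i\lambda_i$. Thus
$$lk_M(a,b)=lk(a,b)+\sum_i r_i\,lk(a,U_i)\,lk(b,U_i),$$
and the Seifert form of $F$ in $M$ is $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}\label{secproof}

\paragraph{Sufficiency}
Take $F\subset M$ as in Lemma \ref{lemsurg}, and set $K=\partial F$. Let $Y$ be the exterior $X$ cut along $F$, and let $i_\pm:F\to\partial Y$ be the inclusions of the two sides of $F$. By Alexander duality in the $\Q$-sphere $M$, the linking pairing between $H_1(Y)$ and $H_1(F)=\A$ is perfect. We have
$$lk(i_-x,y)=\theta(x,y),\qquad lk(i_+x,y)=\theta(y,x).$$
So, by Lemma \ref{lemalg}, both $i_\pm$ are isomorphisms on $H_1$, and $i_-=i_+T$.

The covering $\tilde X$ is a chain of copies $Y_k=\tau^kY_0$ of $Y$. Here $Y_k$ lies between two lifts $F_k=i_+(F)$ and $F_{k+1}=i_-(F)$ of $F$. All these pieces are connected. By the Mayer--Vietoris sequence, attaching the $Y_k$ to $F_0$ one at a time never changes $H_1$. Hence the inclusion of $F=F_0$ induces a $\Q$-linear isomorphism $\A\to\A(K)$.

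For $x\in\A$, represent $x$ and $Tx$ by cycles on $F$, and choose a 2-chain $C$ in $Y$ with $\partial C=i_-x-i_+Tx$. Its lift $\tilde C$ to $Y_0$ has boundary $\tau x-Tx$. Therefore the isomorphism $\A\to\A(K)$ is $\Lambda$-linear.

The same chain computes the form. For $y\in\A$, lift $y^+$ to the interior of $Y_0$, and set $L(x,y)=lk_e(x,y^+)$. This is a well-defined $\Q$-bilinear map, because $F$ and its push-off are disjoint, and it represents $\phi_K(x,y)$. The chain $\tilde C$ misses $\tau^ky^+$ for $k\ne0$, and the image of $C$ in $M$ has boundary $x-Tx$. So
$$t\,L(x,y)-L(Tx,y)=lk_e(\partial\tilde C,y^+)=\langle C,y^+\rangle=\theta(x-Tx,y).$$
Comparing with (\ref{eqkey}), we see that $L(\cdot,y)-\Phi(\cdot,y)$ is $\Lambda$-linear. By (\ref{eqzero}), $L=\Phi$. Hence $\phi_K=\phi$.

\paragraph{Necessity}
We recall Milnor's argument \cite{Mil1}. For any null-homologous knot $K$ in a $\Q$-sphere, $\A(K)$ is finitely generated, since $X$ is compact and $\Lambda$ is a principal ideal domain. Multiplication by $1-t$ on the chains of $\tilde X$ is injective, with cokernel the chains of $X$. This yields an exact sequence
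$$\A(K)\xrightarrow{1-t}\A(K)\longrightarrow H_1(X)\longrightarrow H_0(\tilde X)\longrightarrow0.$$
As $H_1(X)\cong\Q\cong H_0(\tilde X)$, the first map is onto. So $\A(K)$ has no free summand. It is thus torsion and finite dimensional, and $1-t$ is bijective. Condition 3 is Blanchfield's duality theorem.\qed

\paragraph{Example}
For $\Hy(1+t)$, we have $\Phi(\gamma_1,\gamma_2)=-\Phi(\gamma_2,\gamma_1)=\frac1{1+t}$, so that $\theta(x,y)=\frac12(x_1y_2-x_2y_1)$. Start from a genus one surface with $\theta_0(x,y)=x_1y_2$. Then
$$\theta-\theta_0=-\tfrac14(x_1+x_2)(y_1+y_2)+\tfrac14(x_1-x_2)(y_1-y_2),$$
and the knot is obtained by two surgeries, with coefficients $4$ and $-4$.

\section{Classification of Alexander modules and of their forms}\label{secclass}

By Theorem \ref{thmain}, the remaining statements are purely algebraic. We will use the following remark. Suppose that $(\bar f)=(f)$ and $f(1)\neq0$. Then $\bar f=c\,t^kf$ with $c\in\Q^\star$, and evaluation at $1$ gives $c=1$. If also $f(-1)\neq0$, evaluation at $-1$ shows that $k$ is even, so $(f)$ has the symmetric generator $t^{k/2}f$.

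\subsection{Proof of Theorem \ref{thmodules}}

Let $(\A,\phi)$ be a Blanchfield module with $\A=\bigoplus_i\Lambda/(\delta_i)$. Condition 2 gives $\delta_i(1)\neq0$. The map $y\mapsto\phi(\cdot,y)$ is a conjugate-linear injection of $\A$ into $\Hom_\Lambda(\A,\Q(t)/\Lambda)\cong\A$, hence a bijection. So $(\bar\delta_i)=(\delta_i)$, and the first condition follows from the remark.

For $k\geq0$, the form $\phi(s^kx,y)$ makes $\A/\ker s^k$ a Blanchfield module. By Lemma \ref{lemalg}, this quotient and $\A$ both have even dimension. Hence
$$\dim_\Q\ker s^k=\sum_i\min(m_i,2k)$$
is even. This says that the number of indices $i$ with $m_i$ odd and $m_i<2k$ is even. Comparing consecutive values of $k$ gives the second condition.

Conversely, assume both conditions. By the remark, $\Lambda/(\delta_i)\cong\Lambda/(q_i)\oplus\Lambda/((1+t)^{m_i})$ with $q_i$ symmetric. Use the blocks $\Cy(q_i,1)$, a block $\Cy(s^{m_i/2},1)$ for each even $m_i$, and a block $\Hy((1+t)^{m_i})$ for each pair of equal odd $m_i$. Their sum is a Blanchfield module with the required underlying module.\qed

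\subsection{Orthogonal decomposition}

We prove Theorem \ref{thdec} by the classical splitting method, as in \cite{Mil2,M1}. In the last case, an explicit square root replaces the iteration of \cite{M1}.

For a prime $\pi$, the primary component $\A_\pi$ is orthogonal to all primary components except $\A_{\bar\pi}$, by B\'ezout's identity. So $\phi$ identifies $\A_{\bar\pi}$ with the conjugate of $\Hom_\Lambda(\A_\pi,\Q(t)/\Lambda)$. If $(\bar\pi)\neq(\pi)$, a cyclic decomposition of $\A_\pi$ and the dual decomposition of $\A_{\bar\pi}$ give blocks $\Hy(\pi^n)$.

By the remark, it remains to treat $\A=\A_\pi\neq0$, with $\pi$ symmetric or $\pi=1+t$. Let $\pi^n$ be the annihilator of $\A$, and let $R$ be the local ring $\Lambda/(\pi^n)$. The $R$-valued form $\pi^n\phi$ takes a unit value, for otherwise $\pi^{n-1}\A$ would be orthogonal to $\A$. A family with invertible Gram matrix over $R$ is a basis of a free orthogonal summand. By induction on the dimension, it suffices to find such a family that spans one block.

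\paragraph{First case: $\pi$ is symmetric, or $\pi=1+t$ and $n$ is even.}
Set $q=\pi^n$ or $q=s^{n/2}$ accordingly. The form $h=q\phi$ is hermitian over $R$. Choose $x,y$ with $h(x,y)=1$. Since
$$h(x+y,x+y)-h(x,x)-h(y,y)=2,$$
one of the three terms is a unit. The corresponding vector spans a block $\Cy(q,P)$, where $P$ is made symmetric by averaging it with $\bar P$.

\paragraph{Second case: $\pi=1+t$ and $n$ is odd.}
The form $h=(t-t^{-1})^n\phi$ is skew-hermitian over $R$, and is a unit multiple of $\pi^n\phi$. Choose $x,y$ with $h(x,y)=1$, and set $a=h(x,x)$ and $b=h(y,y)$. As $\bar a=-a$ and $\bar b=-b$, these elements vanish at $-1$, so they are nilpotent. The binomial series therefore defines $r=\sqrt{1+ab}\in R$, with $\bar r=r$ and $r\equiv1$ modulo $\pi$. For $c=a/(1+r)$, we get
$$h(x+cy,x+cy)=a-2c-c^2b=0,\qquad h(x+cy,y)=1+cb=r.$$
Thus $x'=(x+cy)/r$ and $y'=y-\frac b2x'$ are isotropic, and $h(x',y')=1$. After rescaling $x'$ by a unit, they are the generators of a block $\Hy(\pi^n)$.\qed

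\subsection{Isomorphism classes of Blanchfield forms}

We prove Theorem \ref{thcount}. If no symmetric prime divides $\prod_i\delta_i$ and all nonzero $m_i$ are odd, every form on $\A$ splits into hyperbolic blocks by Theorem \ref{thdec}. The module determines these blocks, so the form is unique up to isomorphism.

Otherwise, take any form on $\A$. Its decomposition contains a block $\Cy(q,P)$, with $(q)=(\pi^n)$ for a prime $\pi$ and some $n>0$. Let $E=\Lambda/(\pi)$, let $D\subset E$ be the field fixed by conjugation, and set $N=\{e\bar e\mid e\in E^\star\}$. We use a determinant invariant of the kind considered in \cite{Mil2}.

Set $B=\{x\in\A\mid qx=0\}$. For any hermitian form $\psi$ on $\A$, the reduction of $q\psi$ modulo $\pi$ is a hermitian form on the $E$-vector space $B/\pi B$. Divide out its radical, and let $d(\psi)\in D^\star/N$ be the Gram determinant of the quotient. This is an isomorphism invariant. It is multiplicative under orthogonal sums, and its value on $\Cy(q,P)$ is the class of $P$. Every element of $D^\star$ lifts to a symmetric $P$, by averaging. Varying $P$ and fixing the other blocks, we thus obtain every value of $d$. The next lemma ends the proof.

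\begin{lemma}
The group $D^\star/N$ is infinite.
\end{lemma}
\begin{proof}
For $\pi=1+t$, it is $\Q^\star/(\Q^\star)^2$. Otherwise $t\neq t^{-1}$ in $E$, so $E/D$ is a quadratic extension of number fields. As in \cite{M1}, we use the primes of $D$ that are inert in $E$. Elements of $N$ have even valuation at these primes, whereas the valuations of an element of $D^\star$ at finitely many primes can be prescribed freely. So it suffices to show that there are infinitely many inert primes.

If there were not, all but finitely many primes of $D$ would split in $E$. Then $\zeta_E/\zeta_D^2$ would be a finite product of Euler factors and their inverses, and would have a nonzero limit at $1$. But this limit is $0$, since $\zeta_E$ and $\zeta_D$ both have a simple pole there.
\end{proof}

\end{document}
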